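\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Ergodic theory of monotone SPDEs with L\'evy noise,\\
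  without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We describe the long-time behavior of monotone stochastic evolution
  equations in a Hilbert space, driven by additive or multiplicative
  L\'evy noise. No compactness, strict dissipativity or weak
  continuity is assumed. An invariant measure exists if and only if
  some solution does not escape to infinity, and this remains true
  under compact non-monotone perturbations. In particular, every
  monotone coercive equation in variational form has an invariant
  measure. If a monotone equation has an invariant measure, the
  empirical measures of every solution converge almost surely, for the
  weak topology, to an invariant measure. Uniqueness of the invariant
  measure is equivalent to a weak form of synchronization. If the
  noise is non-degenerate, with no quantitative lower bound, any two
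  solutions approach each other in norm almost surely. The proofs rest
  on the fact that the energy lost in a weak limit is a stationary
  supermartingale, hence constant.
  \medskip\par\noindent
  \emph{AMS Subject Classification:} 60H15, 37A30, 47H05, 47H20.
  \medskip\par\noindent
  \emph{Key words and phrases:} stochastic evolution equations,
  monotonicity methods, invariant measures, nonlinear ergodic
  theorems, synchronization by noise
\end{abstract}


\section{Introduction}
We are concerned with the behavior for large times of solutions to
\begin{equation}
  \label{eq:0}
  dX_t + AX_t\,dt \ni B(X_{t-})\,dZ_t, \qquad X_0=x,
\end{equation}
in a separable Hilbert space $H$. The operator $A$ is nonlinear and
possibly multivalued, and $Z$ is a L\'evy process. The equation is
monotone, in the sense that the mean-square distance between two
solutions does not increase (the hypotheses are stated in
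\S\ref{sec:ass}). We prove that this property alone has the following
consequences. Either all solutions escape to infinity, or there is an
invariant measure. In the second case every solution obeys a strong
law of large numbers. If the noise is also non-degenerate, the
invariant measure is unique and all solutions synchronize almost
surely.

Monotonicity gives well-posedness of \eqref{eq:0} in great generality.
We refer to \cite{KR,BLZ} for variational equations, to \cite{Ras} for
multivalued ones, and to Marinelli and Scarpa \cite{MS} for semilinear
equations with drift of arbitrary growth and semimartingale noise.
Without noise, monotonicity also governs the behavior for large times.
A bounded orbit forces the existence of an equilibrium (Browder
\cite{Bro}), time averages converge weakly (Baillon and Brezis
\cite{Bai,BB}), and gradient flows converge weakly (Bruck \cite{Bru}).
None of these theorems uses compactness.

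To our knowledge there is no comparable theory in the presence of
noise. The general constructions of invariant measures each require a
further ingredient. One is strict dissipativity \cite{DZ,PR}. Another
is tightness in norm, usually obtained from a compact embedding
\cite{DZ,LT,MZ,MS2}. A third is the weak Feller property of Maslowski
and Seidler \cite{MaS}. A fourth is a lower bound on the probability
of returning near a compact set \cite{LS,KPS}, which Gess and T\"olle
\cite{GT1,GT2} obtained for singular diffusions from the decay of the
noiseless flow. Monotone equations need not be strictly dissipative or
smoothing. Nor are they weakly continuous: for $x'+\norm{x}^2x=0$ and
an orthonormal sequence $(e_n)$, the solutions starting from $e_0+e_n$
converge weakly to $(1+4t)^{-1/2}e_0$, while the solution starting
from $e_0$ is $(1+2t)^{-1/2}e_0$. Some structure is certainly needed,
since Vrko\v{c} \cite{Vr} found an equation in Hilbert space with
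bounded solutions and no invariant measure.

Theorem~\ref{thm:ex} shows that monotonicity is enough, even if it
holds only up to a compact term. For variational equations this is a
stochastic Minty--Browder theorem: monotonicity and coercivity imply
the existence of an invariant measure. Theorem~\ref{thm:erg} is an
almost sure counterpart of Baillon's theorem, valid for every initial
datum and with no uniqueness assumption, and Theorem~\ref{thm:var}
contains a counterpart of Bruck's. Related results on the laws of
random non-expansive iterations, under the assumption that an
invariant measure exists, are in \cite{HLS}. Theorems~\ref{thm:syn}
and~\ref{thm:nd} concern synchronization. For order-preserving systems
synchronization can be deduced from mixing \cite{FGS}. Here there is
no order, and the strict convexity of the Hilbert norm is used
instead.

The method is as follows. A bounded sequence in $H$ has a subsequence
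for which $\norm{x_n-y}^2 \to \norm{a-y}^2+r$ for all $y$. Here $a$ is
the weak limit and $r\geq0$ is the lost energy. We take limits of
time-averaged laws in the space of pairs $(a,r)$. The dynamics is not
defined on this space, but the monotonicity inequality passes to the
limit. It says that $r$ decreases on average, and that it decreases
strictly unless $a$ follows the equation. As the limit is stationary,
$r$ is constant, so $a$ is a stationary solution. We then construct a
maximal family of jointly stationary solutions. It moves as a rigid
frame, in which the coordinates of any other solution converge by the
supermartingale convergence theorem.

Several ideas are borrowed. The point $a$ is an asymptotic center in
the sense of Edelstein \cite{Ed}, and the pairs $(a,r)$ describe the
finite part of the metric compactification of $H$ \cite{Gu}. The loss
of norm in a weak limit is also tracked in the energy method for
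strictly damped equations, see e.g.\ \cite{EKZ}. Identifying a weak
limit through convergent distances is due to Opial \cite{Op}, and
contraction semigroups act isometrically on their limit sets by
Dafermos and Slemrod \cite{DS}. The passage from equicontinuity and
full support to uniqueness is known, cf.\ \cite{KPS}, and our
non-degeneracy condition on jumps is of the type used in \cite{WYZZ}.

In \S\ref{sec:ass} we state the assumptions and check them for three
classes of equations. The results are in \S\ref{sec:res} and the tools
in \S\ref{sec:prel}. Existence of invariant measures is proved in
\S\ref{sec:ex}, the ergodic theorem in \S\ref{sec:erg}, and
synchronization in \S\ref{sec:syn}. Gradient flows and examples are
treated in \S\ref{sec:var}.


\section{Assumptions and first consequences}
\label{sec:ass}
\subsection{Notation}
The state space $K$ is a non-empty closed convex subset of a real
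separable Hilbert space $H$. We fix a dense sequence $(z_j)$ in $K$.
The bounded norm-continuous functions on $K$ are denoted by $C_b(K)$,
and the bounded sequentially weakly continuous ones by $C_w(K)$. The
class $C_w(K)$ determines Borel measures. Convergence of measures
against bounded continuous functions is called narrow. We say that
$u:\R_+\to H$ \emph{vanishes weakly in the mean} if
\[
  \lim_{T\to\infty}\frac1T\int_0^T 1\wedge\abs{\ip{u(t)}{e}}\,dt=0
  \qquad\forall e\in H.
\]
The noise $Z$ is a L\'evy process in a separable Hilbert space $U$,
realized on its canonical space $(\Omega,\P)$ with the augmented
natural filtration $(\cF_t)$. We write
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The covariance of the
Gaussian part of $Z$ is $Q$, and its L\'evy measure is $\nu$.

\subsection{Assumptions}
Well-posedness is an input of our results, so we state the hypotheses
in terms of solutions. The first two are always in force.

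\medskip\noindent\textbf{Assumption (F).} There is a Borel map
$\varphi:\R_+\times K\times\Omega\to K$ such that, for each $x\in K$,
the process $X^x_t:=\varphi_t(x,\cdot)$ is adapted and c\`adl\`ag,
starts from $x$, and satisfies, for all $s,t\geq0$,
\[
  \varphi_{s+t}(x,\omega)=\varphi_t(\varphi_s(x,\omega),\theta_s\omega)
  \qquad\P\text{-a.s.}
\]

\noindent\textbf{Assumption (M).} There is a function
$\Lambda:K\times K\to\R_+$ such that
\begin{itemize}
\item[(a)] $\Lambda(x,y)\leq C_0\norm{x-y}^2$ for a constant $C_0$;
\item[(b)] $\limsup_n\Lambda(x_n,y_n)\leq\Lambda(x,y)$ whenever
  $x_n\wto x$ and $y_n\to y$;
\item[(c)] for all $x,y\in K$, the function
  $t\mapsto\E\norm{X^x_t-X^y_t}^2$ is locally bounded and
  \[
    \E\norm{X^x_t-X^y_t}^2\leq\norm{x-y}^2
    +\int_0^t\E\Lambda(X^x_s,X^y_s)\,ds.
  \]
\end{itemize}
We call the equation \emph{monotone} if one can take $\Lambda=0$.

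\medskip

The third hypothesis is a weak form of It\^o's formula. It is used
only in Theorem~\ref{thm:nd}.

\medskip\noindent\textbf{Assumption (I).} The map $B:K\to\cL(U,H)$ is
Lipschitz continuous. For each $z$ in a dense subset $K_0$ of $K$
there is a constant $c_z$ such that, for all $x\in K$, setting $X=X^x$
and $N=\int_0^\cdot B(X_{s-})\,dZ_s$, the process
\[
  \norm{X_t-z}^2-2\int_0^t\ip{X_{s-}-z}{dN_s}-[N,N]_t
  -c_z\int_0^t\bigl(1+\norm{X_s}^2\bigr)\,ds
\]
is non-increasing.

\medskip

A \emph{solution} is a process $X_t=\varphi_t(X_0,\cdot)$ with $X_0$
independent of $Z$, the probability space being enlarged to carry the
initial data. By (F), solutions are Markov processes with semigroup
$P_tf(x)=\E f(X^x_t)$. Invariant measures are probability measures
unless stated otherwise. A solution whose initial law is invariant is
called \emph{stationary}. By (M) and Gronwall's lemma,
\begin{equation}
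  \label{eq:lip}
  \E\norm{X^x_t-X^y_t}^2\leq e^{C_0t}\norm{x-y}^2.
\end{equation}

\subsection{On assumptions (F), (M) and (I)}
\label{ssec:cl}
Assumption (F) holds whenever \eqref{eq:0} has unique strong solutions
that depend continuously on $x$, in probability and locally uniformly
in time. Continuity provides a jointly measurable version, and
uniqueness gives the flow identity.

\medskip\noindent\emph{Variational equations.} Let $V$ be a separable
reflexive Banach space, continuously and densely embedded in $H$. Let
$A:V\to V'$ be hemicontinuous and $B:H\to\cL(U,H)$ Lipschitz
continuous. Let $Z$ be centered and square integrable, let $\Sigma$ be
the covariance of $Z_1$, and let $\abs{L}_\Sigma$ be the
Hilbert--Schmidt norm of $L\Sigma^{1/2}$. Assume that, for some $p>1$,
$c,C>0$, and some $\Lambda$ satisfying (a) and (b),
\begin{equation}
  \label{eq:var}
  \begin{split}
    2\ip{Au-Av}{u-v}&\geq\abs{B(u)-B(v)}_\Sigma^2-\Lambda(u,v),\\
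    2\ip{Au}{u}&\geq\abs{B(u)}_\Sigma^2+c\norm{u}_V^p-C,\\
    \norm{Au}_{V'}&\leq C\bigl(1+\norm{u}_V^{p-1}\bigr)
  \end{split}
\end{equation}
for all $u,v\in V$. Then \eqref{eq:0} has a unique solution,
c\`adl\`ag in $H$ and locally $p$-integrable in $V$, for which It\^o's
formula for the square of the norm holds \cite{KR,BLZ}. This formula
gives (M) with $K=H$. It also gives (I) with $K_0=V$, because
$\ip{Au}{u-z}$ is bounded below in $u$ for each $z\in V$.

The function $\Lambda$ accounts for compact perturbations. Suppose
that $A$ is the sum of a monotone operator and of a map $F:H\to H$,
and that $F$ and $B$ are Lipschitz continuous and turn weak
convergence into norm convergence. Then one can take
\[
  \Lambda(u,v)=2\abs{\ip{F(u)-F(v)}{u-v}}+\abs{B(u)-B(v)}_\Sigma^2.
\]

\noindent\emph{Semilinear equations with singular drift.} Let
$H=L^2(D)$ and $A=A_0+\beta$. Here $A_0\in\cL(V,V')$ is non-negative,
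$A_0+I$ satisfies assumption (A) of \cite{MS}, and $\beta=\partial j$
is an autonomous graph satisfying assumption (J) of \cite{MS}. Let $B$
be constant and let $Z$ be any L\'evy process. The equation is well
posed by \cite[Theorem~3.2]{MS}, the term $X_t\,dt$ being absorbed in
the semimartingale noise. It\^o's formula
\cite[Proposition~5.1]{MS} shows that it is monotone. It also gives
(I), with $K_0$ the space $V_0\subset V\cap L^\infty(D)$ of \cite{MS}.
Indeed, $\xi(X-z)\geq-j(z)$ for $\xi\in\beta(X)$, and
$\ip{A_0X}{X-z}\geq-\norm{X}^2-C\norm{z}_V^2$.

\medskip\noindent\emph{Equations with reflection.} Let $A$ be maximal
monotone in $H$, with domain of non-empty interior, and let $K$ be the
closure of the domain. Let $B$ be constant and $Z$ a Wiener process.
By \cite[\S2]{Ras} the equation has a unique pathwise solution
$X=x-\eta+BZ$, with $\eta$ continuous and of finite variation. The
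distance between two solutions does not increase, and
$\ip{X-z}{d\eta-a\,dt}\geq0$ for $a\in Az$. Hence the equation is
monotone and (I) holds, with $K_0$ the domain of $A$.


\section{Main results}
\label{sec:res}
For a solution $X$ we write $\mu^X_T$ for the averaged law
$\frac1T\int_0^T\P(X_t\in\cdot)\,dt$.

\begin{defi}
  A solution $X$ escapes to infinity if
  $\lim_{T\to\infty}\mu^X_T(\norm{\cdot}\leq R)=0$ for every $R$. It
  is bounded on average if
  $\lim_{R\to\infty}\liminf_{T\to\infty}\mu^X_T(\norm{\cdot}\leq R)=1$.
\end{defi}

\begin{thm}
  \label{thm:ex}
  An invariant measure exists if and only if some solution does not
  escape to infinity. If $X$ is bounded on average, then every sequence
  $T_n\to\infty$ has a subsequence along which
  $\mu^X_{T_n}(f)\to\mu(f)$ for all $f\in C_w(K)$, where $\mu$ is an
  invariant measure.
\end{thm}

\begin{thm}
  \label{thm:erg}
  Assume that the equation is monotone and that some solution does not
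  escape to infinity. Then all solutions are bounded in probability.
  For every $x\in K$ there is a random invariant measure $\pi_x$ such
  that, almost surely,
  \[
    \lim_{T\to\infty}\frac1T\int_0^Tf(X^x_t)\,dt=\pi_x(f)
    \qquad\forall f\in C_w(K).
  \]
  Moreover, there are jointly stationary solutions $(Y^i)_{i\in\N}$,
  with constant mutual distances, for which the following holds. For
  every $x\in K$, almost surely, $X^x=X^*+W$, where $X^*$ is a uniform
  limit on $\R_+$ of affine combinations of the $Y^i$ with
  time-independent coefficients, and $W$ is bounded and vanishes
  weakly in the mean.
\end{thm}

\begin{thm}
  \label{thm:syn}
  Under the hypotheses of Theorem~\ref{thm:erg}, the invariant measure
  $\mu$ is unique if and only if, for all $x,y\in K$, the difference
  $X^x-X^y$ almost surely vanishes weakly in the mean. In this case
  \begin{equation}
    \label{eq:syn}
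    \lim_{t\to\infty}\norm{X^x_t-X^y_t}=0\qquad\P\text{-a.s.}
  \end{equation}
  whenever each of $x$ and $y$ either belongs to $\supp\mu$ or has
  averaged laws that are tight in norm for $T\geq1$.
\end{thm}

\begin{defi}
  \label{def:nd}
  The noise is non-degenerate if one of the following holds.
  \begin{itemize}
  \item[(a)] For each $h$ in a dense subset of $H$ there is a bounded
    Borel map $k:K\to U$ with $B(x)Q^{1/2}k(x)=h$ for all $x\in K$.
  \item[(b)] $K=H$, $B$ is constant, and the additive semigroup
    generated by $B(\supp\nu)$ is dense in $H$.
  \end{itemize}
\end{defi}
\noindent For additive noise, (a) only says that the trace-class
operator $BQB^*$ is injective. Its eigenvalues may decay arbitrarily
fast.

\begin{thm}
  \label{thm:nd}
  Assume that the equation is monotone, that \emph{(I)} holds, and
  that the noise is non-degenerate. Then exactly one of the following
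  is true.
  \begin{itemize}
  \item[(a)] All solutions escape to infinity.
  \item[(b)] There is a unique invariant measure $\mu$, its support is
    $K$, and \eqref{eq:syn} holds for all $x,y\in K$. For all $x\in K$
    and $f\in C_b(K)$,
    \[
      \lim_{t\to\infty}P_tf(x)=\mu(f),\qquad
      \lim_{T\to\infty}\frac1T\int_0^Tf(X^x_t)\,dt=\mu(f)
      \quad\P\text{-a.s.}
    \]
  \end{itemize}
\end{thm}

\begin{thm}
  \label{thm:var}
  Every variational equation satisfying \eqref{eq:var} has an
  invariant measure. Suppose in addition that $B$ is constant and that
  $A$ is the G\^ateaux derivative of a convex function on $V$. Then:
  \begin{itemize}
  \item[(a)] any two ergodic invariant measures are translates of each
    other;
  \item[(b)] there is a stationary solution $Y$ such that, for every
    $x\in H$, there is a random vector $v$ with
    $\ip{X^x_t-Y_t-v}{e}\to0$ in probability as $t\to\infty$, for all
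    $e\in H$. If the invariant measure is unique, then $v=0$.
  \end{itemize}
\end{thm}

\begin{rmk}
  Without noise, rotations of the plane show that time averages are
  needed in Theorem~\ref{thm:erg}, and translations of $L^2(\R)$ show
  that the weak topology is needed. By Theorem~\ref{thm:nd},
  non-degenerate noise removes both restrictions. No rate of
  convergence can be given, as one sees from diagonal linear equations
  with damping $\alpha_k\downarrow0$ and noise variances $q_k>0$ such
  that $\sum_kq_k/\alpha_k<\infty$. Condition (b) in (M) cannot be
  dropped, see \S\ref{ssec:ce}. We do not treat equations that are
  only locally monotone.
\end{rmk}


\section{Preliminaries and auxiliary results}
\label{sec:prel}
\subsection{Joint motion of countably many solutions}
For a countable set $J$, let $\varphi$ act on each coordinate of the
Polish space $K^J$, with the same noise. This defines a Markov process
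whose semigroup is again denoted by $P_t$. By \eqref{eq:lip} it is
Feller for the product of the norm topologies. Its invariant measures
will be called \emph{joinings}.

Fix $\lambda=2C_0+1$, and let $\sigma$ be an exponential variable of
rate $\lambda$, independent of everything else. The kernel
$\cR=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt$ is also Feller.

\begin{lemma}
  \label{lm:join}
  \emph{(a)} Suppose that each solution in a countable family has
  averaged laws that are tight in norm for $T\geq1$. Then the joint
  averaged laws are tight, and their limit points as $T\to\infty$ are
  joinings. In particular, countably many joinings are always the
  marginals of a single joining.

  \emph{(b)} A finite measure $m$ on $K^J$ with $m\cR=m$ satisfies
  $mP_t=m$ for all $t$.
\end{lemma}
\begin{proof}
  Tightness on a countable product is checked on coordinates, so the
  first claim is the Krylov--Bogoliubov theorem for Feller semigroups
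  \cite{DZ}. For the second, start from the product of the given
  joinings: the law of each block is then constant in time.

  For (b), let $f$ be bounded and set $u(t)=m(P_tf)$. Then
  $e^{-\lambda t}u(t)=\lambda\int_t^\infty e^{-\lambda s}u(s)\,ds$.
  Hence $u$ is differentiable and $u'=0$.
\end{proof}

\subsection{Variables with the same law}
\begin{lemma}
  \label{lm:law}
  Let $\xi$ and $\xi'$ have the same law.

  \emph{(a)} If they take values in $[0,\infty]$, $\xi$ is measurable
  with respect to a $\sigma$-algebra $\cG$, and
  $\E[\xi'|\cG]\leq\xi$, then $\xi'=\xi$ a.s.

  \emph{(b)} If they are real and $\xi-\xi'$ is bounded, then
  $\E(\xi-\xi')=0$.
\end{lemma}
\begin{proof}
  (a) The event $\{\xi<\infty\}$ is a.s.\ contained in
  $\{\xi'<\infty\}$ and has the same probability, so the two coincide.
  We may therefore assume both variables finite. For $\psi(r)=r/(1+r)$
  one has $\psi(\xi')-\psi(\xi)\leq\psi'(\xi)(\xi'-\xi)$, with strict
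  inequality unless $\xi'=\xi$. The left-hand side has mean zero. The
  right-hand side is integrable with non-positive mean. Hence equality
  holds a.s.

  (b) Truncate both variables at $\pm n$ and apply dominated
  convergence to the difference.
\end{proof}

\begin{lemma}
  \label{lm:sup}
  Let $X$ and $X'$ be solutions of a monotone equation, with
  $(X_0,X'_0)$ independent of $Z$. Then $\norm{X_t-X'_t}$ is a.s.\
  bounded and convergent as $t\to\infty$. If the law of $(X_0,X'_0)$
  is a joining, it is a.s.\ constant.
\end{lemma}
\begin{proof}
  By (M) and the Markov property, $\norm{X_t-X'_t}^2$ is a
  non-negative c\`adl\`ag supermartingale, conditionally on the
  initial data. The last claim follows from Lemma~\ref{lm:law}(a).
\end{proof}

\subsection{A compactification of the state space}
Let $\widetilde K=K\times\R_+$, with points $\zeta=(a,r)$. We give it
the topology induced by the map $(a,r)\mapsto(a,r+\norm{a}^2)$ into
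$H\times\R$, where $H$ carries its weak topology. The set $K$ is
weakly closed and the norm is weakly lower semicontinuous. Hence the
sets $\{r+\norm{a}^2\leq R^2\}$ are compact and metrizable, and every
point is interior to one of them. The one-point compactification
$\widehat K=\widetilde K\cup\{\infty\}$ is therefore a compact
metrizable space. We set $r(\infty)=\infty$ and identify $x\in K$ with
$(x,0)$.

The maps $a$ and $r$ are Borel, and $f(a)$ is continuous on
$\widetilde K$ for $f\in C_w(K)$. The function
\begin{equation}
  \label{eq:type}
  r+\norm{a-y}^2=\bigl(r+\norm{a}^2\bigr)-2\ip{a}{y}+\norm{y}^2
\end{equation}
is continuous on $\widetilde K\times K$, where the second factor has
the norm topology. Define
\[
  \Psi(\zeta,y)=r+\norm{a-y}^2-\lambda^{-1}\Lambda(a,y),
  \qquad\Psi(\infty,y)=\infty.
\]

\begin{lemma}
  \label{lm:psi}
  The function $\Psi$ is lower semicontinuous on $\widehat K\times K$,
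  and $\Psi(\zeta,y)\geq r+\frac12\norm{a-y}^2$. For all $x,y\in K$,
  \begin{equation}
    \label{eq:psi}
    \E\Psi(X^x_\sigma,X^y_\sigma)\leq\norm{x-y}^2.
  \end{equation}
\end{lemma}
\begin{proof}
  The lower bound follows from (M)(a) and $\lambda\geq2C_0$. It
  implies lower semicontinuity at the points $(\infty,y)$. At the
  other points use \eqref{eq:type} and (M)(b). Integrating (M)(c)
  against $\lambda e^{-\lambda t}\,dt$ gives
  \[
    \E\norm{X^x_\sigma-X^y_\sigma}^2\leq\norm{x-y}^2
    +\lambda^{-1}\E\Lambda(X^x_\sigma,X^y_\sigma).
  \]
  All terms are finite by \eqref{eq:lip}, so \eqref{eq:psi} follows.
\end{proof}


\section{Invariance of weak limits}
\label{sec:ex}
The next proposition is the core of the paper. It includes a
stationary family $Y$ and varying initial data, both of which are
needed in \S\ref{sec:erg}.

\begin{prop}
  \label{prop:lim}
  Let $Y$ be a family of solutions whose initial law is a joining on
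  $K^\N$. Let $X^n$ be solutions with $(Y_0,X^n_0)$ independent of
  $Z$. Let $T_n\to\infty$, and let $\tau_n$ be uniform on $[0,T_n]$
  and independent of everything else. Suppose that
  $(Y_{\tau_n},X^n_{\tau_n})$ converges in law in
  $K^\N\times\widehat K$ to $(\Upsilon,\zeta)$, and write
  $\zeta=(a,r)$ on $\{\zeta\neq\infty\}$. Then the finite measure
  \[
    m=\P\bigl((\Upsilon,a)\in\cdot\,,\ \zeta\neq\infty\bigr)
  \]
  on $K^\N\times K$ is invariant. The same holds if the component $Y$
  is omitted.
\end{prop}
\begin{proof}
  \textsc{Step 1.} Set
  $\eta^n_j=\varphi_\sigma(z_j,\theta_{\tau_n}\omega)$. The law of
  $(\eta^n_j)_j$ does not depend on $n$, the family $Y$ is stationary,
  and $\widehat K$ is compact. Along a subsequence we may thus assume
  that
  \[
    \bigl(Y_{\tau_n},X^n_{\tau_n},Y_{\tau_n+\sigma},X^n_{\tau_n+\sigma},
    (\eta^n_j)_j\bigr)\longrightarrow
    \bigl(\Upsilon,\zeta,\Upsilon',\zeta',(\eta_j)_j\bigr)
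  \]
  in law in $(K^\N\times\widehat K)^2\times K^\N$. Write
  $\zeta'=(a',r')$ and let $\cG$ be generated by $(\Upsilon,\zeta)$.
  The total variation distance between the laws of $\tau_n$ and
  $\tau_n+\sigma$ tends to zero. Therefore $(\Upsilon,\zeta)$ and
  $(\Upsilon',\zeta')$ have the same law.

  Let $G$ and $f$ be bounded and continuous on $K^\N\times\widehat K$
  and $K^\N\times K$, respectively. By the Markov property,
  \[
    \E G(Y_{\tau_n},X^n_{\tau_n})f(Y_{\tau_n+\sigma},\eta^n_j)
    =\E G(Y_{\tau_n},X^n_{\tau_n})\cR f(Y_{\tau_n},z_j).
  \]
  Since $\cR f$ is continuous, we can pass to the limit and obtain
  \begin{equation}
    \label{eq:cond}
    \E\bigl[f(\Upsilon',\eta_j)\big|\cG\bigr]=\cR f(\Upsilon,z_j).
  \end{equation}

  \noindent\textsc{Step 2.} Assume also that $G\geq0$ and that $G$
  vanishes when its second argument lies in a fixed neighborhood of
  $\infty$. By the Markov property and \eqref{eq:psi},
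  \[
    \E G(Y_{\tau_n},X^n_{\tau_n})\Psi(X^n_{\tau_n+\sigma},\eta^n_j)
    \leq\E G(Y_{\tau_n},X^n_{\tau_n})\norm{X^n_{\tau_n}-z_j}^2.
  \]
  On the left we integrate a non-negative lower semicontinuous
  function (with $0\cdot\infty=0$). On the right we integrate
  $G\,(r+\norm{a-z_j}^2)$, which is bounded and continuous by
  \eqref{eq:type}. The inequality is thus preserved in the limit. As
  $G$ is arbitrary,
  \begin{equation}
    \label{eq:key}
    \E\bigl[\Psi(\zeta',\eta_j)\big|\cG\bigr]\leq r+\norm{a-z_j}^2
    \qquad\text{a.s.\ on }\{\zeta\neq\infty\},\quad\forall j\in\N.
  \end{equation}

  \noindent\textsc{Step 3.} On $\{\zeta\neq\infty\}$, let $j_k$ be the
  first index $j$ with $\norm{a-z_j}\leq1/k$. It is $\cG$-measurable
  and takes countably many values, so it can replace $j$ in
  \eqref{eq:cond} and \eqref{eq:key}. Since $\Psi\geq r'$, letting
  $k\to\infty$ gives $\E[r'|\cG]\leq r$. This inequality is trivial on
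  $\{\zeta=\infty\}$. Lemma~\ref{lm:law}(a) yields $r'=r$ a.s., and in
  particular $\{\zeta'\neq\infty\}=\{\zeta\neq\infty\}$. We can now
  cancel $r$ in \eqref{eq:key}, and the lower bound on $\Psi$ gives
  \[
    \E\bigl[\norm{a'-\eta_{j_k}}^2;\,\zeta\neq\infty\bigr]\leq2/k^2.
  \]
  Together with \eqref{eq:cond}, this implies
  \begin{align*}
    m(f)&=\E\bigl[f(\Upsilon',a');\,\zeta'\neq\infty\bigr]
    =\lim_k\E\bigl[f(\Upsilon',\eta_{j_k});\,\zeta\neq\infty\bigr]\\
    &=\lim_k\E\bigl[\cR f(\Upsilon,z_{j_k});\,\zeta\neq\infty\bigr]
    =m(\cR f).
  \end{align*}
  Lemma~\ref{lm:join}(b) concludes the proof. The argument without $Y$
  is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
  A stationary solution does not escape to infinity. Conversely,
  suppose that $\mu^X_{T_n}(\norm{\cdot}\leq R)\geq\delta>0$ for some
  $T_n\to\infty$. Along a subsequence, $X_{\tau_n}$ converges in law
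  in $\widehat K$ to some $\zeta$. The set
  $\{r+\norm{a}^2\leq R^2\}$ is closed, so
  $\P(\zeta\neq\infty)\geq\delta$. The measure $m$ of
  Proposition~\ref{prop:lim} is thus non-zero and can be normalized.

  If $X$ is bounded on average, the same argument shows that
  $\zeta\neq\infty$ a.s., for every limit point $\zeta$. The
  convergence in law then holds in $\widetilde K$, and $f(a)$ is an
  admissible test function for every $f\in C_w(K)$.
\end{proof}


\section{The ergodic theorem}
\label{sec:erg}
In this section the equation is monotone and has an invariant measure.
For $y\in K^\N$, let $\Pi_n(y)$ be the orthogonal projection onto the
span of $\{y^i-y^1:i\leq n\}$. Let $E(y)$ be the closed span of all
the $y^i-y^1$, and $\Pi(y)$ the projection onto it. By the
Gram--Schmidt procedure, $\Pi_n(y)e$ and $\Pi(y)e$ are Borel functions
of $y$. The set $y^1+E(y)$ is the closed affine hull of the
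coordinates of $y$.

\begin{lemma}
  \label{lm:max}
  There is a joining $\gamma$ on $K^\N$ such that every joining on
  $K^\N\times K$ with first marginal $\gamma$ is concentrated on
  $\{(y,x):x\in y^1+E(y)\}$.
\end{lemma}
\begin{proof}
  Set
  \[
    \Delta(y)=\sum_j2^{-j}\bigl(1\wedge\dist(z_j,y^1+E(y))\bigr).
  \]
  This number depends only on the set of coordinates of $y$. It does
  not increase when coordinates are added. It decreases strictly when
  a point $x\in K$ outside $y^1+E(y)$ is added, as one sees by taking
  $z_j$ close to $x$.

  Joinings on $K^\N$ exist, for instance diagonal ones. Choose a
  sequence of them along which the integral of $\Delta$ tends to its
  infimum. By Lemma~\ref{lm:join}(a) they are the marginals of a
  joining $\gamma$ on $K^{\N\times\N}$, which we identify with $K^\N$.
  Then $\gamma$ attains the infimum. Adding one more coordinate cannot
  lower the integral of $\Delta$, which proves the claim.
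\end{proof}

From now on $Y=(Y^i)$ is the family of solutions with initial law
$\gamma$. Fix $e\in H$ and set
\begin{align*}
  g(y,x)&=1\wedge\abs[\big]{\ip{x-y^1}{(I-\Pi(y))e}},\\
  u_{L,R}(y)&=\sup_{x\in K,\ \norm{x-y^1}<R}\
  \frac1L\int_0^LP_tg(y,x)\,dt.
\end{align*}
The function $P_tg$ is $\norm{e}$-Lipschitz in $x$. Hence the supremum
can be restricted to the points $z_j$, and $u_{L,R}$ is Borel.

\begin{lemma}
  \label{lm:unif}
  For every $R>0$ one has $\gamma(u_{L,R})\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
  Suppose that $\gamma(u_{T_n,R})>\delta>0$ for some $T_n\to\infty$.
  Selecting measurably among the $z_j$, we find initial data $X^n_0$,
  functions of $Y_0$, such that
  \[
    \norm{X^n_0-Y^1_0}<R,\qquad\E g(Y_{\tau_n},X^n_{\tau_n})>\delta.
  \]
  Pass to a subsequence as in Proposition~\ref{prop:lim}. Since
  $\E\norm{X^n_t-Y^1_t}^2\leq R^2$ for all $t$, we have
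  $\zeta\neq\infty$ a.s. The law of $(\Upsilon,a)$ is then a joining
  with first marginal $\gamma$, and $g(\Upsilon,a)=0$ a.s.\ by
  Lemma~\ref{lm:max}.

  By Lusin's theorem, $y\mapsto\Pi(y)e$ is continuous on a compact set
  $\Gamma$ with $\gamma(\Gamma)>1-\delta/2$. The function
  $1_\Gamma(y)g(y,a)$ is bounded and upper semicontinuous on
  $K^\N\times\widetilde K$. As $Y_{\tau_n}$ has law $\gamma$, we get
  $\limsup_n\E g(Y_{\tau_n},X^n_{\tau_n})\leq\delta/2$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
  An invariant measure exists by Theorem~\ref{thm:ex}. By
  Lemma~\ref{lm:sup} every solution stays at an a.s.\ bounded distance
  from $Y^1$, so it is bounded in probability. Fix $x\in K$, write
  $X=X^x$, and let $\cG_t$ be generated by $Y_0$ and $\cF_t$.

  \smallskip\noindent\textsc{Step 1.} We show that
  \begin{equation}
    \label{eq:g}
    \lim_{T\to\infty}\frac1T\int_0^Tg(Y_t,X_t)\,dt=0\qquad\text{a.s.}
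  \end{equation}
  Let $\xi_k=\frac1L\int_{kL}^{(k+1)L}g(Y_t,X_t)\,dt$. The variables
  $\xi_k-\E[\xi_k|\cG_{kL}]$ are bounded martingale differences, so
  their averages tend to zero a.s. On the event
  $\Omega_R=\{\sup_t\norm{X_t-Y^1_t}<R\}$, the Markov property gives
  $\E[\xi_k|\cG_{kL}]\leq u_{L,R}(Y_{kL})$. Birkhoff's theorem,
  applied to the stationary sequence $u_{L,R}(Y_{kL})$, yields
  \[
    \E\Bigl[\limsup_{T\to\infty}\frac1T\int_0^Tg(Y_t,X_t)\,dt;\,
    \Omega_R\Bigr]\leq\gamma(u_{L,R}).
  \]
  Letting $L\to\infty$ and then $R\to\infty$ proves \eqref{eq:g}.

  \smallskip\noindent\textsc{Step 2.} By Lemma~\ref{lm:sup} the
  distances $\norm{Y^i_t-Y^j_t}$ are constant. Hence there are linear
  isometries $I_t$ of $E(Y_0)$ onto $E(Y_t)$ with
  $I_t(Y^i_0-Y^1_0)=Y^i_t-Y^1_t$. The vectors
  \[
    v_t=I_t^{-1}\Pi(Y_t)(X_t-Y^1_t)\in E(Y_0)
  \]
  are a.s.\ bounded in $t$, and
  \[
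    2\ip{v_t}{Y^i_0-Y^1_0}
    =\norm{X_t-Y^1_t}^2+\norm{Y^i_t-Y^1_t}^2-\norm{X_t-Y^i_t}^2.
  \]
  The right-hand side converges a.s.\ for every $i$, by
  Lemma~\ref{lm:sup}. Therefore $v_t\wto v$ a.s., for some
  $v\in E(Y_0)$. Define
  \[
    X^*_t=Y^1_t+I_tv,\qquad W_t=X_t-X^*_t.
  \]
  The process $W$ is a.s.\ bounded. For a finitely supported rational
  sequence $q$ with $\sum_iq_i=1$, put $Y^q=\sum_iq_iY^i$. Then
  $\norm{X^*_t-Y^q_t}=\norm{X^*_0-Y^q_0}$ for all $t$, and this is
  arbitrarily small for a suitable $q$.

  \smallskip\noindent\textsc{Step 3.} For each $n$, the vector
  $\Pi_n(Y_t)W_t=I_t\Pi_n(Y_0)(v_t-v)$ tends to zero in norm, since
  $\Pi_n(Y_0)$ has finite rank. Moreover
  $(I-\Pi(Y_t))W_t=(I-\Pi(Y_t))(X_t-Y^1_t)$. Hence
  \[
    1\wedge\abs{\ip{W_t}{e}}\leq\norm{e}\norm{\Pi_n(Y_t)W_t}
    +\norm{W_t}\norm{(\Pi-\Pi_n)(Y_t)e}+g(Y_t,X_t).
  \]
  By Birkhoff's theorem the time averages of
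  $\norm{(\Pi-\Pi_n)(Y_t)e}$ converge a.s. The limits decrease in $n$
  and their expectations tend to zero, so they tend to zero a.s. With
  \eqref{eq:g}, applied to a countable dense set of vectors $e$, this
  shows that $W$ a.s.\ vanishes weakly in the mean.

  \smallskip\noindent\textsc{Step 4.} Each $Y^q$ is a stationary
  process in $H$, so its empirical measures converge narrowly a.s. By
  Step~2, the empirical measures of $X^*$ are a.s.\ Cauchy in the
  bounded Lipschitz metric. They converge narrowly to a probability
  measure $\pi_x$ on $H$.

  Since $W$ is bounded, every limit point in $\widehat K$ of the
  empirical measures of $X$ is concentrated on $\widetilde K$. By
  Step~3, its image under $a$ agrees with $\pi_x$ on bounded Lipschitz
  functions of finitely many linear functionals. This image is
  therefore $\pi_x$. It follows that $\pi_x(K)=1$ and that
  $\frac1T\int_0^Tf(X_t)\,dt\to\pi_x(f)$ for all $f\in C_w(K)$. In
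  particular, $\pi_x$ is a function of the noise alone.

  \smallskip\noindent\textsc{Step 5.} Let $F\in\cF_s$ have positive
  probability. Under $\P(\cdot|F)$ the process $X_{s+\cdot}$ is a
  solution driven by the shifted noise, and it is bounded on average.
  By Step~4 its averaged laws converge on $C_w(K)$ to $\E[\pi_x|F]$.
  This measure is invariant by Theorem~\ref{thm:ex}. Thus
  $\E[\pi_x(P_tf-f);F]=0$ for all $f\in C_b(K)$ and $t\geq0$. As $s$
  and $F$ are arbitrary, $\pi_x(P_tf)=\pi_x(f)$ a.s. Take $f$ in a
  countable determining class and $t$ rational. By right-continuity in
  $t$, the measure $\pi_x$ is a.s.\ invariant.
\end{proof}


\section{Synchronization}
\label{sec:syn}
The equation is monotone throughout this section.

\begin{lemma}
  \label{lm:diag}
  If the invariant measure $\mu$ is unique, every joining on $K^2$ is
  concentrated on the diagonal.
\end{lemma}
\begin{proof}
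  Let $(Y,Y')$ be a jointly stationary pair. The distance
  $\delta=\norm{Y_t-Y'_t}$ does not depend on $t$, so conditioning on
  $\{\delta\leq R\}$ produces another joining. We may thus assume that
  $\delta$ is bounded. Let $M$ be the solution starting from
  $(Y_0+Y'_0)/2$. The parallelogram identity and (M) give
  \[
    \E\norm[\Big]{M_t-\frac{Y_t+Y'_t}{2}}^2
    =\frac12\E\norm{M_t-Y_t}^2+\frac12\E\norm{M_t-Y'_t}^2
    -\frac14\E\delta^2\leq0.
  \]
  Hence $M=(Y+Y')/2$ is stationary, and $M_0$, $Y_0$, $Y'_0$ all have
  law $\mu$. The function $\psi(x)=(1+\norm{x}^2)^{1/2}$ is Lipschitz
  continuous, so Lemma~\ref{lm:law}(b) yields
  \[
    \E\bigl[\psi(Y_0)+\psi(Y'_0)-2\psi(M_0)\bigr]=0.
  \]
  Since $\psi$ is strictly convex, $Y_0=Y'_0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syn}]
  If $\mu$ is unique, all the $Y^i$ in Theorem~\ref{thm:erg} coincide,
  by Lemma~\ref{lm:diag}. Then $X^*=Y^1$ for every $x$, and $X^x-X^y$
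  vanishes weakly in the mean. Conversely, assume the latter property,
  and let $f$ be a bounded Lipschitz function of finitely many linear
  functionals. Then $\frac1T\int_0^T(P_tf(x)-P_tf(y))\,dt\to0$.
  Integrating against the product of two invariant measures shows that
  they are equal.

  To prove \eqref{eq:syn}, set
  $d(x,y)=\E\lim_t\bigl(1\wedge\norm{X^x_t-X^y_t}\bigr)$. This is a
  pseudometric with $d(x,y)\leq\norm{x-y}$. Let $\rho$ be an initial
  law whose averaged laws are tight, and start a pair of solutions
  from $\rho\otimes\mu$. By Lemmas~\ref{lm:join}(a) and~\ref{lm:diag},
  the joint averaged laws have a limit point concentrated on the
  diagonal. Therefore $d=0$ almost everywhere for $\rho\otimes\mu$.
  Taking $\rho=\mu$ and using the continuity of $d$, we find that $d$
  vanishes on $\supp\mu\times\supp\mu$. Taking $\rho=\delta_x$, we
  find that $d(x,\cdot)$ vanishes on $\supp\mu$ if $x$ has tight
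  averaged laws. The triangle inequality completes the proof.
\end{proof}

\begin{lemma}
  \label{lm:supp}
  If \emph{(I)} holds and the noise is non-degenerate, every invariant
  measure has support $K$.
\end{lemma}
\begin{proof}
  Let $S$ be the support of an invariant measure $\mu$, and let
  $f=1\wedge\dist(\cdot,S)$. The continuous function $P_tf$ vanishes
  $\mu$-a.e., hence on $S$. Fix $x\in S$. By right-continuity, $X=X^x$
  a.s.\ stays in $S$ at all times.

  \smallskip\noindent\textsc{Case (a)} of Definition~\ref{def:nd}. Let
  $x_0,z\in K_0$, let $h$ and $k$ be as in that definition, and let
  $\eps\in(0,1)$. For $t\leq\eps$ put $s=t/\eps$ and
  $z(t)=(1-s)x_0+sz$. Then
  \[
    F_t:=\norm{X_t-z(t)}^2=(1-s)\norm{X_t-x_0}^2+s\norm{X_t-z}^2
    -s(1-s)\norm{z-x_0}^2.
  \]
  Assumption (I) at $x_0$ and at $z$, with integration by parts, gives
  \begin{equation}
    \label{eq:F}
    dF_t\leq C(1+F_t)\,dt
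    +2\ip[\big]{X_{t-}-z(t)}{dN_t-\eps^{-1}(z-x_0)\,dt}+d[N,N]_t.
  \end{equation}
  Here and below $C$ may depend on $x_0$ and $z$, but not on $\eps$.

  Condition $\P$ on the absence of jumps of $Z$ larger than one in
  $[0,\eps]$. Then use Girsanov's theorem to give the Gaussian part of
  $Z$ the drift $\eps^{-1}Q^{1/2}k(X_{t-})$, which is possible because
  $k$ is bounded. We obtain a probability $\P^\eps\ll\P$ under which,
  on $[0,\eps]$,
  \[
    dN_t=\eps^{-1}h\,dt+B(X_t)b\,dt+d\widetilde N_t.
  \]
  The vector $b\in U$ is fixed, and $\widetilde N$ is a local
  martingale whose predictable quadratic variation has density at most
  $C(1+F_t)$. Put $\kappa=\norm{h-z+x_0}$. The terms of order
  $\eps^{-1}$ in \eqref{eq:F} are bounded by
  $\eps^{-1}(F_t+\kappa^2)\,dt$. Localization and Gronwall's lemma
  give
  \[
    \mathbb{E}^\eps\norm{X_\eps-z}^2\leq e^{1+C\eps}
    \bigl(\norm{x-x_0}^2+\kappa^2+C\eps\bigr).
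  \]
  Since $X_\eps\in S$ almost surely for $\P^\eps$, letting $\eps\to0$
  yields $\dist(z,S)^2\leq3(\norm{x-x_0}^2+\kappa^2)$. The right-hand
  side is made arbitrarily small by choosing $x_0$ and then $h$. Hence
  $K_0\subset S$.

  \smallskip\noindent\textsc{Case (b).} Let $u\in\supp\nu$ and
  $0<\delta<\norm{u}$. Consider the times $t\leq1$ at which
  $\norm{X_{t-}-x}<\delta$ and $\norm{\Delta Z_t-u}<\delta$. By the
  compensation formula their expected number is
  \[
    \nu\bigl(\norm{\cdot-u}<\delta\bigr)
    \int_0^1\P\bigl(\norm{X_t-x}<\delta\bigr)\,dt,
  \]
  which is positive by right-continuity at $t=0$. Taking jumps in (I)
  gives $\norm{X_t-z}\leq\norm{X_{t-}+B\Delta Z_t-z}$ for $z\in K_0$.
  Letting $\delta\to0$ we obtain $\dist(z,S)\leq\norm{x+Bu-z}$. As
  $K_0$ is dense in $H$, it follows that $x+Bu\in S$. Thus the closed
  set $S$ is stable under a dense set of translations, and $S=H$.
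\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
  The two alternatives exclude each other. If (a) fails, an invariant
  measure exists by Theorem~\ref{thm:ex}. Let $\mu$ be an ergodic
  invariant measure and $f$ a bounded Lipschitz function. The
  functions $\frac1T\int_0^TP_tf\,dt$ are Lipschitz uniformly in $T$,
  and they converge to $\mu(f)$ $\mu$-a.e.\ by Birkhoff's theorem. By
  Lemma~\ref{lm:supp} they converge to $\mu(f)$ everywhere on $K$.
  There is thus only one ergodic measure, and by ergodic decomposition
  only one invariant measure.

  Theorem~\ref{thm:syn} now gives \eqref{eq:syn} for all $x,y\in K$.
  Consequently $\norm{X^x_t-Y_t}\to0$ a.s., where $Y$ is a stationary
  solution. The laws of $Y_t$ equal $\mu$, and the empirical measures
  of $Y$ converge narrowly to $\mu$ a.s. The two limits in (b) follow.
\end{proof}


\section{Gradient flows and examples}
\label{sec:var}
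\subsection{Proof of Theorem~\ref{thm:var}}
It\^o's formula and \eqref{eq:var} give
\begin{equation}
  \label{eq:en}
  c\int_0^T\E\norm{X^x_t}_V^p\,dt\leq\norm{x}^2+CT.
\end{equation}
Hence $X^x$ is bounded on average, and Theorem~\ref{thm:ex} provides
an invariant measure.

Let now $B$ be constant and let $A$ be the derivative of a convex
function $\phi$, so that the equation is monotone. For $x,y,h\in V$
and $\eps>0$, convexity gives
\begin{align*}
  \eps\ip{A(y+\eps h)}{h}&\geq\phi(y+\eps h)-\phi(y)\\
  &\geq\ip{Ax}{y+\eps h-x}+\ip{Ay}{x-y}.
\end{align*}
Subtract $\eps\ip{Ay}{h}$, and repeat the argument with $-h$. Using
monotonicity we get
\[
  \abs{\ip{Ax-Ay}{h}}\leq\eps^{-1}\ip{Ax-Ay}{x-y}
  +\ip{A(y+\eps h)-A(y-\eps h)}{h}.
\]
Let $X$ be a solution, $Y$ a stationary solution, and $w=X-Y$. Then
$w'=-(AX-AY)$ and $(\norm{w}^2)'=-2\ip{AX-AY}{w}$. Therefore
\begin{equation}
  \label{eq:slow}
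  \begin{split}
    \sup_{s\leq L}\abs{\ip{w_{t+s}-w_t}{h}}
    &\leq\frac{\norm{w_t}^2-\norm{w_{t+L}}^2}{2\eps}\\
    &\quad+\int_t^{t+L}\ip{A(Y_s+\eps h)-A(Y_s-\eps h)}{h}\,ds.
  \end{split}
\end{equation}
The law of the last term does not depend on $t$. This term tends to
zero a.s.\ as $\eps\to0$, by hemicontinuity and dominated convergence.

If $(X,Y)$ is jointly stationary, the first term on the right-hand
side of \eqref{eq:slow} vanishes, so $w$ is constant in time. Two
ergodic measures have a joining by Lemma~\ref{lm:join}(a). By their
extremality, almost every ergodic component of this joining has the
same marginals. Under an ergodic joining the conserved quantity $w$ is
deterministic. This proves (a).

For (b), take the family $(Y^i)$ of \S\ref{sec:erg} and
$w=X^x-Y^1$. The differences $Y^i-Y^1$ are constant in time. Hence
$\Pi=\Pi(Y_t)$ does not depend on $t$ and $I_t$ is the identity.
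Step~2 of the proof of Theorem~\ref{thm:erg} gives $\Pi w_t\wto v$
a.s. It remains to show that $g_t=1\wedge\abs{\ip{w_t}{(I-\Pi)e}}$
tends to zero in probability.

Since $\norm{w_t}$ is non-increasing, \eqref{eq:slow} shows that
$\sup_{s\leq L}\abs{\ip{w_{t+s}-w_t}{h}}\to0$ in probability for every
$h\in V$. As $\norm{w_t}\leq\norm{w_0}$, this extends to every random
vector $h$ in $H$, by approximation with simple $V$-valued ones. Thus
$\sup_{s\leq L}\abs{g_{t+s}-g_t}\to0$ in probability. The Markov
property now yields
\[
  \limsup_{t\to\infty}\E g_t
  =\limsup_{t\to\infty}\frac1L\int_t^{t+L}\E g_s\,ds
  \leq\gamma(u_{L,R})+\P(\norm{w_0}\geq R).
\]
Let $L\to\infty$, using Lemma~\ref{lm:unif}, and then $R\to\infty$.
Finally, if the invariant measure is unique, then $\Pi=0$ by
Lemma~\ref{lm:diag}, so $v=0$.\qed

\subsection{Local and nonlocal Stefan problems}
Let $D\subset\R^d$ be a bounded domain and $\mathcal L$ a self-adjoint
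operator on $L^2(D)$ with $\mathcal L\geq c>0$. Let $\beta$ be
Lipschitz continuous, zero on $[0,1]$, strictly increasing elsewhere,
and such that $\beta(r)r\geq cr^2-C$. Consider
\[
  dX_t+\mathcal L\beta(X_t)\,dt=h\,d\ell_t,
\]
where $h\in L^2(D)$ and $\ell$ is a real, centered, square-integrable,
non-zero L\'evy process. Take $V=L^2(D)$, and let $H$ be its
completion for the norm $\norm{\mathcal L^{-1/2}u}_{L^2}$. This is a
gradient equation satisfying \eqref{eq:var}, so it has an invariant
measure. For the Dirichlet Laplacian and Wiener noise, see \cite{BDP}.
If $\mathcal L$ is a bounded nonlocal diffusion operator, there is
neither a compact embedding nor strict monotonicity.

We claim that the invariant measure is unique if
$\mathcal L^{-1}h\neq0$ a.e. Let $(Y,Y')$ be jointly stationary. Then
$w=Y-Y'$ is constant in time, and the dissipation vanishes, so
$\beta(Y)=\beta(Y')$ a.e. It follows that $\beta(Y_t)=0$ on
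$D_0=\{w\neq0\}$ for a.e.\ $t$. Applying $\mathcal L^{-1}$ to the
equation and restricting to $D_0$ gives
\[
  \abs{\ell_t}\,\norm{1_{D_0}\mathcal L^{-1}h}_{L^2}
  \leq c^{-1/2}\norm{Y_t-Y_0}_H.
\]
The right-hand side is bounded in probability, whereas
$\abs{\ell_t}\to\infty$ in probability. Hence $D_0$ is a.s.\
negligible, and the claim follows from Lemma~\ref{lm:join}(a).

By Theorem~\ref{thm:var}(b), $P_tf(x)\to\mu(f)$ for all $x\in H$ and
$f\in C_w(H)$. For the Dirichlet Laplacian the condition on $h$ holds
as soon as $h\geq0$ and $h\neq0$, however small its support. In this
case \eqref{eq:en} gives tightness in norm, so all solutions
synchronize almost surely by Theorem~\ref{thm:syn}.

\subsection{Waves with nonlinear damping}
On a bounded domain $D$ consider
\[
  du=v\,dt,\qquad dv=\bigl(\Delta u-\beta(v)-f(u)\bigr)\,dt+dZ
\]
in $H=H^1_0(D)\times L^2(D)$. Here $\beta$ is non-decreasing and
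Lipschitz continuous with $\beta(r)r\geq cr^2-C$, the function $f$ is
bounded and Lipschitz continuous, and $Z$ is any centered
square-integrable L\'evy process in $L^2(D)$. This is a Lipschitz
perturbation of a unitary group, so (F) holds. The energy identity for
the difference of two solutions gives (M) with
\[
  \Lambda\bigl((u,v),(u',v')\bigr)
  =2\abs{\ip{f(u)-f(u')}{v-v'}_{L^2}}.
\]
This function satisfies (M)(b) by Rellich's theorem. For small
$\eps>0$, the drift of $\norm{(u,v)}_H^2+2\eps\ip{u}{v}_{L^2}$ equals
\[
  -2\ip{\beta(v)+f(u)}{v+\eps u}_{L^2}+2\eps\norm{v}_{L^2}^2
  -2\eps\norm{\nabla u}_{L^2}^2+\operatorname{Tr}\Sigma,
\]
which is at most $C'-c'\norm{(u,v)}_H^2$ with $c'>0$. Solutions are
therefore bounded on average, and Theorem~\ref{thm:ex} gives an
invariant measure on the energy space. No spatial regularity of the
noise is needed, and the damping may vanish on an interval.

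\subsection{Reflected processes}
Let $K\subset H$ be a bounded closed convex set with non-empty
interior, $A$ its normal cone, $B$ the identity, and $Z$ a Wiener
process in $H$ with injective trace-class covariance. Then $X$ is a
Brownian motion with normal reflection in $K$. No solution can escape
to infinity, so Theorem~\ref{thm:nd}(b) applies. There is a unique
invariant measure, the laws converge to it narrowly, and all
synchronous couplings contract to zero almost surely. The boundary of
$K$ need not be smooth or strictly convex.

\subsection{Semicontinuity of $\Lambda$ is needed}
\label{ssec:ce}
The following is a simple example in the spirit of \cite{Vr}. Let $K$
be the closed unit ball of $L^2(\R)$, $(S_t)$ the group of right
translations, and $e=1_{[0,1]}$. The deterministic equation
\[
  x_t=S_tx_0+\int_0^t(1-\norm{x_s})^+S_{t-s}e\,ds
\]
defines a semiflow on $K$. It satisfies (F), (M)(a) and (M)(c) with
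$\Lambda(x,y)=2\norm{x-y}^2$.

Suppose that $(x_t)$ is a stationary solution. Outside $[0,1]$ the
equation is pure transport. Hence the laws of
$\norm{x_0}_{L^2(R,\infty)}$, $R\geq1$, and of
$\norm{x_0}_{L^2(-\infty,-R)}$, $R\geq0$, do not depend on $R$. It
follows that $x_0$ and $x_3$ are a.s.\ supported in $[0,1]$.
Restricting the equation at $t=3$ to the interval $(1,3)$ forces
$\norm{x_s}=1$ for all $s\in[0,3]$. But then $x_3=S_3x_0$ is a unit
vector supported in $[3,4]$, a contradiction. Thus all solutions are
bounded and there is no invariant measure.


\end{document}
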